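\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Qm}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Was}{\mathsf{W}}
\newcommand{\se}{\mathsf{s}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Ind}{\mathbf{1}}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\newtheorem{cond}[theo]{Condition}
\newtheorem{prop}[theo]{Proposition}
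\newtheorem{rmk}[theo]{Remark}

\begin{document}

\title{The Fleming-Viot Process with McKean-Vlasov Dynamics:\\ Arbitrary Domains and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Fleming-Viot system with McKean-Vlasov dynamics, $N$ particles diffuse in an open set $U\subseteq\R^d$ under a drift depending on their empirical measure, and a particle which exits restarts from the position of a survivor. Tough and Nolen proved a hydrodynamic limit for this system, without a rate, when $\partial U$ is smooth. We prove it for every open set, even though the system may then explode, and for drifts which are only measurable in space and continuous in the measure. For bounded drifts which are Lipschitz in the measure we obtain the optimal Wasserstein rate in every dimension, with Gaussian concentration. On bounded sets this rate persists for exponentially long times if the limit approaches a stable quasi-stationary distribution. The estimates rest on an exact comparison: when the drift does not depend on the measure, the weighted genealogy of the system is dominated in the convex order by $N$ independent killed paths with Dirichlet weights.
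\end{abstract}

\tableofcontents

\section{Introduction}

Independent copies of a killed diffusion are a poor way to sample its law conditioned on survival, because the survivors soon run out. Burdzy, Ho{\l}yst, Ingerman and March \cite{BHIM,BHM} kept the population constant by replacing each killed particle with a copy of a survivor. This paper concerns the version of their system, introduced by Tough and Nolen \cite{TN}, in which the particles also interact through their drift.

Let $U\subseteq\R^d$ be a non-empty open set, let $\cP(U)$ be the space of probability measures on $U$ with the weak topology, and let $b:\cP(U)\times U\to\R^d$ be Borel. A path \emph{dies} when it has left every compact subset of $U$. For bounded drifts this is the time at which it reaches $\partial U$.

\begin{defin}[The Particle System]\label{def:system}
Let $N\geq2$. Between deaths, the particles $X^1,\dots,X^N$ form a weak solution of
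\begin{equation}\label{eq:system}
dX^i_t=b(m^N_t,X^i_t)\,dt+dW^i_t,\qquad m^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},
\end{equation}
with independent Brownian motions $W^i$. A particle which dies is immediately reborn at the position of a \emph{target}. Conditionally on the past, the target is uniformly distributed among the other $N-1$ particles.
\end{defin}

We write $\tau_k$ for the time of the $k$th death. The system is defined up to the explosion time $\tau_\infty=\lim_k\tau_k$. We put
\[
k_t=\#\{k\geq1:\tau_k\leq t\},\qquad J^N_t=k_t/N .
\]
The candidate limit of $(m^N,J^N)$ is the pair $(m,J)$ given by the conditional McKean-Vlasov equation
\begin{equation}\label{eq:MKV}
\begin{gathered}
dX_t=b(m_t,X_t)\,dt+dW_t\quad(t<\zeta),\qquad X_0\sim\nu,\\
m_t=\mathcal L(X_t\mid\zeta>t),\qquad J_t=-\ln\Pm(\zeta>t),
\end{gathered}
\end{equation}
where $\zeta$ is the lifetime of $X$.

The main theorem of Tough and Nolen \cite[Theorem 2.9]{TN} states that $(m^N,J^N)\to(m,J)$ in probability, uniformly on compact time intervals. It assumes that $\partial U$ is $C^\infty$ and satisfies a uniform interior ball condition, and that $b$ is bounded, jointly continuous and Wasserstein-Lipschitz in the measure. The ball condition is used to keep mass away from the boundary, and smoothness is used to identify the limit through a Fokker-Planck equation. The proof is by compactness and gives no rate. Equation \eqref{eq:MKV} itself is known to be well-posed in greater generality, by a contraction argument of Campi and Fischer \cite{CF} which Jettkant \cite{Jet} applied to measurable drifts on bounded open sets.

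On rough sets there is a real obstruction at the level of the particles. Two Brownian particles in a bounded open set never explode, by a theorem of Kwa\'snicki \cite{Kw}. However Lin and Lu \cite{LL} recently constructed, for each $N\geq3$, a bounded domain in $\R^3$ in which the Brownian system explodes before any given time with positive probability. Drifts which are singular at the boundary can also cause explosion \cite{BBP}. A limit theorem on general open sets must therefore allow $\tau_\infty<\infty$.

The rates of convergence known to us concern drifts which do not depend on the measure. After the qualitative results of \cite{BHM,GK}, Villemonais \cite{Vil} obtained the rate $N^{-1/2}$ for a fixed test function at a fixed time, and C\'erou, Delyon, Guyader and Rousset \cite{CDGR} proved a central limit theorem. Both works assume non-explosion. Estimates which are uniform in time were given by Journel and Monmarch\'e \cite{JM} in a metastable regime. For $b=0$ on smooth bounded domains, Cardaliaguet, Cirant, Jackson and Souganidis \cite{CCJS} proved a weak error bound of order $1/N$, uniformly in time, and deduced the Wasserstein rate $N^{-1/(d+4+\theta)}$ for every $\theta>0$. They also survey other time-uniform bounds, and raise the question of quantitative results for the system \eqref{eq:system}.

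\subsection*{Summary of results}

Theorem \ref{th:hydro} gives the hydrodynamic limit on every open set. The drift may be discontinuous in space and unbounded, and it need only be continuous in the measure.

Theorem \ref{th:rate} gives the rate, again on every open set. For a bounded Wasserstein-Lipschitz drift, and under a moment condition on $\nu$, the error over $[0,T]$ is at most of order
\begin{equation}\label{eq:eps}
\epsilon_N=\begin{cases}N^{-1/2},&d=1,\\ N^{-1/2}\sqrt{\ln(N+1)},&d=2,\\ N^{-1/d},&d\geq3,\end{cases}
\end{equation}
with Gaussian deviations on the scale $N^{-1/2}$. This is the error of $N$ independent samples, and it cannot be improved (Proposition \ref{pr:sharp}). Explosion before time $T$ has exponentially small probability. The set $U$ enters the constants only through the survival probability $e^{-J_T}$. For bounded measurable pair interactions, Theorem \ref{th:pair} gives the rate $N^{-1/2}$ for $J^N$ and for each bounded observable, in all dimensions. Both rates follow from a general estimate, Theorem \ref{th:general}, whose proof is built on the convex order comparison of Theorem \ref{th:convex}.

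Finally we consider long times, on bounded sets. If $m_t$ approaches a stable quasi-stationary distribution (QSD), the rate $\epsilon_N$ holds up to times exponential in $N$. It holds for all times under global stability and the interior ball condition (Theorem \ref{th:long}). Global stability holds for weak interactions on every bounded connected open set (Proposition \ref{pr:weak}). We do not consider weak errors of order $1/N$, nor the long-time behaviour of \eqref{eq:MKV} under strong interactions.

\section{Statement of Results}

The following condition is in force throughout. When $b$ is bounded we take $b_0=0$.

\begin{cond}\label{co:basic}
There are $B<\infty$ and a Borel function $b_0:U\to\R^d$, bounded on compact subsets of $U$, such that $|b(\mu,x)-b_0(x)|\leq B$ for all $\mu$ and $x$.
\end{cond}

Under this condition the particle system exists and is unique in law up to $\tau_\infty$; see Section \ref{se:prelim}.

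\begin{defin}[Norms and Errors]
A \emph{class} is a countable family $\cH$ of Borel functions with values in $[-1,1]$. For a signed measure $\mu$ we put $\|\mu\|_\cH=\sup_{f\in\cH}|\mu(f)|$. The supremum over all Borel $|f|\leq1$ is $\|\mu\|_\TV$, and the supremum over all $1$-Lipschitz $f:\R^d\to[0,1]$ is $\|\mu\|_\Was$. Each of these may be computed over a class containing the constant $1$. For probability measures, $\Was(\mu,\mu')=\|\mu-\mu'\|_\Was$ is the Wasserstein distance for the cost $1\wedge|x-y|$, as in \cite{TN}.

Given a solution of \eqref{eq:MKV}, the error on $[s,t]$ is
\[
\cE^N_{s,t}=1\wedge\sup_{s\leq u\leq t}\Big(\Was(m^N_u,m_u)+\big|(J^N_u-J^N_s)-(J_u-J_s)\big|\Big)
\]
if $\tau_\infty>t$, and $\cE^N_{s,t}=1$ otherwise.

For random variables $R_N\geq0$ and numbers $a_N\geq N^{-1/2}$, we write $R_N\preceq a_N$ if there are $C,c>0$ such that
\[
\Pm(R_N>Ca_N+r)\leq Ce^{-cNr^2}\qquad\text{for all }N\geq2,\ r\geq0 .
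\]
This implies $\E R_N=O(a_N)$.
\end{defin}

We first record the well-posedness of the limit, which is proved by the method of \cite{CF,TN,Jet}.

\begin{prop}\label{pr:MKV}
If $|b(\mu,x)-b(\mu',x)|\leq L\|\mu-\mu'\|_\TV$ for all $\mu,\mu',x$, then \eqref{eq:MKV} has a weak solution for every $\nu\in\cP(U)$. It is unique in law, and $J_t<\infty$ for all $t$.
\end{prop}

\begin{theo}[Hydrodynamic Limit on an Arbitrary Open Set]\label{th:hydro}
Suppose that $\mu\mapsto b(\mu,x)$ is continuous for each $x$, and that $\Was(m^N_0,\nu)\to0$ in probability for some $\nu\in\cP(U)$. Fix $T<\infty$. Then the set $\Xi$ of laws of solutions to \eqref{eq:MKV} on $[0,T]$ is non-empty, and
\[
\inf_{\Xi}\cE^N_{0,T}\to0\quad\text{in probability.}
\]
In particular $\Pm(\tau_\infty\leq T)\to0$. If the solution is unique in law, then $(m^N,J^N)\to(m,J)$ uniformly on $[0,T]$ in probability.
\end{theo}

Together with Proposition \ref{pr:MKV}, this contains \cite[Theorem 2.9]{TN}.

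\begin{rmk}
Well-posedness of \eqref{eq:MKV} alone is not enough. Take $U=\R$ and let $b(\mu,x)$ be the total mass of the atoms of $\mu$. Proposition \ref{pr:MKV} applies and the solution is a Brownian motion, whereas every particle has drift $1$.
\end{rmk}

For the rates, we say that the system is \emph{started independently from $\nu$} if $X^1_0,\dots,X^N_0$ are independent and $\frac1N\sum_i\mathcal L(X^i_0)=\nu$. This covers i.i.d.\ initial positions. It also covers any deterministic configuration, with $\nu=m^N_0$. The Lipschitz assumption of \cite{TN} is
\begin{equation}\label{eq:WLip}
|b(\mu,x)-b(\mu',x)|\leq L\,\Was(\mu,\mu')\qquad\text{for all }\mu,\mu',x .
\end{equation}

\begin{theo}[Optimal Rate]\label{th:rate}
Assume $|b|\leq B$ and \eqref{eq:WLip}. Let the system be started independently from $\nu$, where $\int|x|^q\,\nu(dx)<\infty$ for some $q>d$. Then for every $T<\infty$,
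\[
\cE^N_{0,T}\preceq\epsilon_N .
\]
In particular $\E\cE^N_{0,T}\leq C\epsilon_N$ and $\Pm(\tau_\infty\leq T)\leq Ce^{-cN}$. The constants depend only on $d,q,B,L,T$ and on upper bounds for $J_T$ and the $q$th moment of $\nu$.
\end{theo}

\begin{prop}[Sharpness]\label{pr:sharp}
For all $d$, $U$ and $b$ as in Theorem \ref{th:rate} and all $T>0$, there is a compactly supported $\nu$ for which i.i.d.\ initial positions give $\E\cE^N_{0,T}\geq c\,\epsilon_N$. If $d\geq3$, this holds for every $\nu$ and any initial positions.
\end{prop}

The next result needs no moments and no weak continuity of the drift.

\begin{theo}[Measurable Pair Interactions]\label{th:pair}
Suppose that
\[
b(\mu,x)=\beta\Big(x,\int\kappa(x,y)\,\mu(dy)\Big),
\]
where $\kappa:U\times U\to\R^{l}$ is bounded and Borel, and $\beta$ is Borel and Lipschitz in its second variable, uniformly in $x$. Let the system be started independently from $\nu\in\cP(U)$. Then, uniformly over Borel $f:U\to[-1,1]$,
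\[
1\wedge\Big(|m^N_T(f)-m_T(f)|+\sup_{t\leq T}|J^N_t-J_t|\Big)\preceq N^{-1/2},
\]
the left side being read as $1$ if $\tau_\infty\leq T$.
\end{theo}

Both rates come from a theorem on path space. Let $U\cup\{\partial\}$ be the one-point compactification of $U$. Functions on $U$ are extended by $0$ at $\partial$. Let $\cC$ be the set of continuous paths $\omega:[0,T]\to U\cup\{\partial\}$ which start in $U$ and are absorbed at $\partial$, and let $\zeta(\omega)\in(0,T]\cup\{\infty\}$ be the absorption time. For a signed measure $\Lambda$ on $\cC$, we write $\Lambda_t$ for the measure $A\mapsto\Lambda(\omega_t\in A)$ on $U$. Thus the law $\bP$ of a solution to \eqref{eq:MKV} satisfies
\[
\bP_t=p_tm_t,\qquad p_t:=e^{-J_t}.
\]

Every particle has a continuous \emph{ancestral path}, defined by letting a reborn particle inherit the past of its target. This is the dynamical historical process of \cite{BB}. Let $H^i\in\cC$ be the ancestral path of particle $i$ at time $T$. Let $Z^k\in\cC$ be the ancestral path which dies at time $\tau_k\leq T$; we call it \emph{discarded}.

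\begin{defin}[The Weighted Genealogy]
With $w_k=(1-1/N)^k$ and $w_\infty=0$, put
\[
\Gamma^N=\frac1N\sum_{k=1}^{k_T}w_{k-1}\,\delta_{Z^k}+\frac{w_{k_T}}N\sum_{i=1}^N\delta_{H^i}.
\]
\end{defin}

This is a probability measure on $\cC$, whether or not the system explodes. We compare it with the empirical measure $\hat\bP^n$ of $n$ i.i.d.\ paths with law $\bP$. The \emph{sampling error} of a class $\cH$ on $\cC$ is
\[
\se_N(\cH)=\max_{1\leq n\leq N}\sqrt{n/N}\ \E\|\hat\bP^n-\bP\|_\cH .
\]

\begin{cond}\label{co:Lip}
There are $L<\infty$ and Borel functions $\kappa_n:U\times U\to[-1,1]$, $n\geq1$, such that
\[
|b(\mu,x)-b(\mu',x)|\leq L\sup_n\big|(\mu-\mu')(\kappa_n(x,\cdot))\big|\qquad\text{for all }\mu,\mu',x .
\]
\end{cond}

Under this condition Proposition \ref{pr:MKV} applies. We set
\[
\cH_{t,x}=\{\omega\mapsto\kappa_n(x,\omega_t):n\geq1\},\qquad \se_N(b)=N^{-1/2}+\sup_{t\leq T,\,x\in U}\se_N(\cH_{t,x}).
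\]

\begin{theo}[Reduction to Independent Sampling]\label{th:general}
Assume Condition \ref{co:Lip}, let the system be started independently from $\nu$, and let $\bP$ be the law of the solution to \eqref{eq:MKV}. For every class $\cH$ on $\cC$,
\[
\|\Gamma^N-\bP\|_\cH\preceq\se_N(\cH)+\se_N(b),
\]
with constants depending only on upper bounds for $L$, $T$ and $J_T$.
\end{theo}

The source of this estimate is the following inequality. By a \emph{Markovian drift} we mean a drift $b_0(x)+\beta(t,x)$ with $\beta$ bounded and Borel.

\begin{theo}[Convex Order Comparison]\label{th:convex}
Consider the particle system with a Markovian drift and any initial distribution. Given the initial positions, let $Y^1,\dots,Y^N$ be independent killed diffusions with this drift, started from $X^1_0,\dots,X^N_0$. Let $D$ be independent of them and uniform on the simplex $\{x\in[0,1]^N:\sum_ix_i=1\}$. Then for all bounded Borel $F:\cC\to\R^l$ and all convex $\phi:\R^l\to\R$,
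\[
\E\,\phi\big(\Gamma^N(F)\big)\leq\E\,\phi\Big(\sum_{i=1}^ND_iF(Y^i)\Big).
\]
\end{theo}

The measure $\sum_iD_i\delta_{Y^i}$ is Rubin's Bayesian bootstrap \cite{Rub} of the independent paths. For i.i.d.\ initial positions and real $F$, the theorem gives
\[
\operatorname{Var}\Gamma^N(F)\leq\frac2{N+1}\operatorname{Var}F(Y^1)
\]
for all $N$ and $T$. The factor $2$ is known from the bound on the asymptotic variance of the estimated survival probability in \cite{CDGR}.

For the last two results, $U$ is bounded, $|b|\leq B$, and \eqref{eq:WLip} holds. We write $G_t\nu=m_t$ for the semigroup defined by \eqref{eq:MKV}. A QSD is a common fixed point of the maps $G_t$.

\begin{defin}[Stable QSDs]\label{def:stable}
A QSD $\pi$ is \emph{stable} if there are $S\geq1$ and $\delta>0$ such that
\[
\|G_S\mu-G_S\mu'\|_\TV\leq\tfrac12\|\mu-\mu'\|_\TV\quad\text{for all }\mu,\mu'\in\cB:=\{\mu\in\cP(U):\|\mu-\pi\|_\TV\leq\delta\}.
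\]
It is \emph{globally stable} if moreover, for each compact $K\subset U$, we have $\|G_t\mu-\pi\|_\TV\to0$ uniformly over all $\mu$ with $\mu(K)\geq\frac12$.
\end{defin}

\begin{theo}[Long Time Horizons]\label{th:long}
Let $U$ be bounded, assume $|b|\leq B$ and \eqref{eq:WLip}, and let the system be started independently from $\nu$.
\begin{enumerate}
\item If $\|m_t-\pi\|_\TV\to0$ for a stable QSD $\pi$, then there are $C,c>0$ such that
\[
\Pm\big(\cE^N_{t,t+1}>C\epsilon_N+r\big)\leq Ce^{-cNr^2}+Cte^{-cN}\qquad\text{for all }N\geq2\text{ and }t,r\geq0 .
\]
\item Suppose that there is a globally stable QSD, and that $U$ is a union of open balls of one fixed radius (the interior ball condition). Then $\cE^N_{t,t+1}\preceq\epsilon_N$ uniformly in $t\geq0$.
\end{enumerate}
\end{theo}

Part 2 needs some hypothesis on the semigroup. Indeed \cite[Example 1.6 and Theorem 2.7]{TN} provide a drift on an interval with several QSDs and an ergodic particle system.

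\begin{prop}[Weak Interactions]\label{pr:weak}
Let $U$ be bounded and connected, and let $b_*:U\to\R^d$ be bounded and Borel. There is $L_*>0$ with the following property. If $|b(\mu,x)-b_*(x)|\leq L_*$ for all $\mu,x$ and \eqref{eq:WLip} holds with $L\leq L_*$, then there is a unique QSD, and it is globally stable.
\end{prop}

\section{Proof Strategy for Sections \ref{se:prelim}--\ref{se:long}}

Our finite-time arguments never estimate the distance of a particle from $\partial U$. We work with $\Gamma^N$, in which the $k$th death carries the weight $w_{k-1}/N$. These weights are summable, so no a priori bound on the number of deaths is needed. An explosion simply appears as the deviation $\Gamma^N(\zeta>T)=0$. The weights $w_k$ are standard \cite{Vil,CDGR,TN}, and weighted discarded paths appear in the unbiased splitting estimators of Br\'ehier et al.\ \cite{BGGLR}. Section \ref{se:prelim} collects the properties of $\Gamma^N$ that we need.

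In Section \ref{se:convex} we prove Theorem \ref{th:convex} by undoing the rebirths one at a time. Dirichlet weights are used because their law is preserved by this operation. The drift is evaluated at the particles themselves, so we also need a version in which the test functions depend on a path sampled from $\Gamma^N$. This is Proposition \ref{pr:exp}.

In Section \ref{se:hydro} we freeze the measure argument of the drift at $m_t$, and bound the relative entropy with respect to the frozen system by Gr\"onwall's inequality. Such changes of measure are familiar for mean field systems without killing \cite{JW,Lac}. We apply the bound to the system conditioned on a deviation, in the manner of Marton \cite{Mar}, which yields concentration. For merely continuous drifts we pass to the limit in a martingale problem for $\Gamma^N$.

Section \ref{se:long} restarts the finite-time estimate at regular intervals and lets stability damp the accumulated errors, following a scheme which is standard for particle filters \cite{DMG}.

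The letters $C,c$ denote positive constants which may change from line to line.

\section{The Killed Diffusion and the Weighted Genealogy}\label{se:prelim}

We say that $\omega^n\to\omega$ in $\cC$ if the paths converge uniformly in $U\cup\{\partial\}$ and $\zeta(\omega^n)\to\zeta(\omega)$, the point $\infty$ being isolated. The set of pairs $(\omega,\zeta(\omega))$ is a $G_\delta$ subset of $C([0,T];U\cup\{\partial\})\times([0,T]\cup\{\infty\})$, so $\cC$ is Polish.

The martingale problem for $\frac12\Delta+b_0\cdot\nabla$ on $C_c^\infty(U)$, with absorption at $\partial$, is well-posed, and its solutions form a strong Markov family \cite[Section 1.13]{Pin}. We write $\bR_\nu\in\cP(\cC)$ for the solution with initial law $\nu$, and $\bR_x$ when $\nu=\delta_x$. By Girsanov's theorem the same facts hold for every Markovian drift. A killed process is \emph{admissible} if it solves
\[
dX_t=(b_0(X_t)+\beta_t)\,dt+dW_t
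\]
up to its lifetime, with $\beta$ progressively measurable and $|\beta|\leq B$. The following lemma is proved in the appendix.

\begin{lem}\label{le:diffusion}
Let $\bQ$ be the law of an admissible process with initial law $\nu$.
\begin{enumerate}
\item For Borel $A\subseteq\cC$ we have $\bQ(A)^2\leq e^{B^2T}\bR_\nu(A)$ and $\bR_\nu(A)^2\leq e^{B^2T}\bQ(A)$.
\item We have $\bQ(\zeta>T)>0$. For $0<t\leq T$, the measure $\bQ_t$ has a density and $\bQ(\zeta=t)=0$.
\item The map $x\mapsto\bR_x$ is weakly continuous. For $t>0$, the map $x\mapsto(\bR_x)_t$ is continuous in total variation.
\item If $\bQ,\bQ'$ have the same initial law and Markovian drifts $b_0+\beta$ and $b_0+\beta'$, then
\[
\|\bQ_t-\bQ'_t\|_\TV^2\leq\int_0^t\|\beta(s,\cdot)-\beta'(s,\cdot)\|_\infty^2\,ds .
\]
\end{enumerate}
\end{lem}

By Part 2, independent killed diffusions never die simultaneously. So the system with a Markovian drift can be constructed from one death to the next, up to $\tau_\infty$. Girsanov's theorem then gives existence and uniqueness in law for Definition \ref{def:system}, and with them the Markov property. The change of drift is bounded, and is taken to be zero after $\tau_\infty$. The density process is continuous, so the targets remain uniform. We write $(\cF_t)$ for the filtration of the system.

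For a non-zero finite measure $\gamma$ on $U$ put $\bar\gamma=\gamma/\gamma(U)$. The identity
\[
\gamma(U)(\bar\gamma'-\bar\gamma)=\gamma'-\gamma+(\gamma(U)-\gamma'(U))\bar\gamma'
\]
shows that
\begin{equation}\label{eq:norm}
\|\bar\gamma'-\bar\gamma\|_\cH\leq\frac2{\gamma(U)}\|\gamma'-\gamma\|_\cH\qquad\text{whenever }1\in\cH .
\end{equation}

\subsection{Proof of Proposition \ref{pr:MKV}}

For a weakly continuous flow $\mu=(\mu_t)_{t\leq T}$ in $\cP(U)$, let $\bQ$ be the law of the killed diffusion with drift $b(\mu_t,\cdot)$ and initial law $\nu$. Put $\Phi(\mu)_t=\bar\bQ_t$. By Parts 1 and 2 of Lemma \ref{le:diffusion}, this flow is weakly continuous, and $\bQ(\zeta>T)$ is bounded below independently of $\mu$. By Part 4 and \eqref{eq:norm},
\[
\|\Phi(\mu)_t-\Phi(\mu')_t\|_\TV^2\leq C\int_0^t\|\mu_s-\mu'_s\|^2_\TV\,ds .
\]
Hence an iterate of $\Phi$ is a contraction for the complete metric $\sup_t\|\mu_t-\mu'_t\|_\TV$. Every solution of \eqref{eq:MKV} is admissible, so the solutions correspond exactly to the fixed points of $\Phi$. Since $T$ is arbitrary, the proposition follows.\qed

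\subsection{Properties of the Weighted Genealogy}

Put $\gamma^N_t=w_{k_t}m^N_t$, with $\gamma^N_t=0$ for $t\geq\tau_\infty$. Then
\begin{equation}\label{eq:marg}
\Gamma^N_T=\gamma^N_T,\qquad\Gamma^N(\zeta>t)=\gamma^N_t(U)=w_{k_t}\quad(t\leq T).
\end{equation}
We have $-\ln w_{k_t}=\alpha_NJ^N_t$, where $\alpha_N=-N\ln(1-1/N)\in[1,1+1/N]$. Hence, for any solution of \eqref{eq:MKV},
\begin{equation}\label{eq:J}
|J^N_t-J_t|\leq\frac2{p_T}|w_{k_t}-p_t|+\frac{J_T}N\qquad\text{if }|w_{k_t}-p_t|\leq\frac{p_T}2 .
\end{equation}
Combining this with \eqref{eq:norm} gives
\begin{equation}\label{eq:err}
\cE^N_{0,T}\leq\frac4{p_T}\sup_{t\leq T}\|\gamma^N_t-\bP_t\|_\Was+\frac{J_T}N .
\end{equation}
This bound is trivial when the supremum exceeds $p_T/2$, which includes the case of explosion.

For $t<T$ the measures $\Gamma^N_t$ and $\gamma^N_t$ differ, because later rebirths change the weights of the ancestors. The next lemma relates them.

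\begin{lem}\label{le:mart}
Suppose that from time $s$ onwards each particle carries an adapted real label $M^i$, with $dM^i_t=h^i_t\cdot dW^i_t$ between deaths and $|M^i|,|h^i|\leq A$. A reborn particle takes the label of its target. The path $Z^k$ keeps the label $M(Z^k)$ which it had at death, and $M(Z^k)=0$ if $\tau_k\leq s$. Then
\[
\Sigma_t=\frac1N\sum_{k=1}^{k_t}w_{k-1}M(Z^k)+\frac{w_{k_t}}N\sum_{i=1}^NM^i_t
\]
satisfies $\E[\Sigma_T\mid\cF_s]=\Sigma_s$ and $\E(\Sigma_T-\Sigma_s)^2\leq A^2(T+1)/N$.
\end{lem}

\begin{proof}
Between deaths, $\Sigma$ is a stochastic integral whose quadratic variation grows at rate at most $A^2/N$. Suppose that particle $\ell$ dies at $\tau_k$ and has target $I$. As $w_{k-1}/N=w_k/(N-1)$, the jump of $\Sigma$ is
\[
\frac{w_k}N\Big(M^I-\frac1{N-1}\sum_{j\neq\ell}M^j\Big).
\]
This has conditional mean zero and conditional variance at most $A^2w_k^2/N^2$. Since $\sum_kw_k^2\leq N$, both claims hold for $\Sigma$ stopped at $s\vee\tau_k$. The stopped value at time $T$ is within $2Aw_k$ of $\Sigma_T$, so we may let $k\to\infty$.
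\end{proof}

Giving particle $i$ the label $f(X^i_t)$ at time $t$, with $h^i=0$, we find for Borel $|f|\leq1$ that
\begin{equation}\label{eq:condexp}
\gamma^N_t(f)=\E[\Gamma^N_t(f)\mid\cF_t],\qquad\E\big(\Gamma^N_t(f)-\gamma^N_t(f)\big)^2\leq\frac{T+1}N .
\end{equation}

The mean of $\Gamma^N$ is described by a spine construction of the kind used for branching processes \cite{LPP}.

\begin{lem}\label{le:spine}
The measure $\E\Gamma^N$ is the law of an admissible process with initial law $\E m^N_0$.
\end{lem}

\begin{proof}
Consider an auxiliary system which follows \eqref{eq:system} between deaths and in which one particle is marked. The initial mark is uniform, and we stop when the marked particle dies. When an unmarked particle dies, we choose among $N$ equally likely outcomes. In $N-2$ of them the target is one of the unmarked survivors. In the other two the target is the marked particle, and the mark either stays where it is or passes to the reborn particle.

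The position of the mark is continuous in time. It is admissible, with driving Brownian motion $\sum_i\int\Ind_{\{i\text{ is marked}\}}\,dW^i$. Given the history of the particles, the current index of the mark determines its whole past, which is the ancestral path of that index. Each rebirth has probability $1/N$ in place of $1/(N-1)$. So a history with $k$ rebirths, together with a given current index of the mark, has density $w_k/N$ with respect to the original system.

Now sum over the histories which end with the death of the mark, and over those which reach time $T$. The resulting measure on marked paths is $\E\Gamma^N$. It has mass one, so it is the whole law of the marked path.
\end{proof}

\section{Comparison with Independent Particles - Theorem \ref{th:convex}}\label{se:convex}

In this section the drift is Markovian. Besides Theorem \ref{th:convex}, we prove the following estimate.

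\begin{prop}\label{pr:exp}
Let the system be started independently from $\nu$, and let $\bP$ be the law of the killed diffusion with initial law $\nu$. Let $F_n:\cC\times\cC\to[-1,1]$, $n\geq1$, be Borel. Write $\|\cdot\|_\omega$ for the seminorm of the class $\{F_n(\omega,\cdot):n\geq1\}$, and let $\se$ be the supremum over $\omega$ of the sampling errors $\se_N$ of these classes. There are absolute constants $c_0,C_0>0$ such that
\[
\E\int\exp\big(c_0N\|\Gamma^N-\bP\|_\omega^2\big)\,\Gamma^N(d\omega)\leq\exp\big(C_0(1+N\se^2)\big).
\]
\end{prop}

Its proof uses a multiplier inequality, which is proved in the appendix.

\begin{lem}\label{le:mult}
Let $Y^1,\dots,Y^N$ be independent with $\frac1N\sum_i\mathcal L(Y^i)=\bP$. Let $\xi_1,\dots,\xi_N$ be i.i.d.\ exponential variables of mean one, independent of the $Y^i$. Then for every class $\cH$,
\[
\E\Big\|\sum_{i=1}^N\xi_i(\delta_{Y^i}-\bP)\Big\|_\cH\leq13N\se_N(\cH).
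\]
\end{lem}

\subsection{Proof of Theorem \ref{th:convex}}

For $k\geq0$, the \emph{$k$-truncated system} is the system in which only the first $k$ deaths are followed by a rebirth. By time $T$ it has made $k'\leq k$ rebirths and has produced the discarded paths $Z^1,\dots,Z^{k'}$. It also has $N$ \emph{current} paths $Y^{k,1},\dots,Y^{k,N}\in\cC$. These are the ancestral paths of the $N$ particles, some of which may have died after $\tau_k$. With $D$ independent and uniform on the simplex, put
\begin{equation}\label{eq:Lambda}
\Lambda^k=\frac1N\sum_{j=1}^{k'}w_{j-1}\delta_{Z^j}+w_{k'}\sum_{i=1}^ND_i\,\delta_{Y^{k,i}} .
\end{equation}
Thus $\Lambda^0$ has the law of $\sum_iD_i\delta_{Y^i}$. Let $\Gamma^{N,k}$ be obtained from $\Lambda^k$ by replacing each $D_i$ with its mean $1/N$. If the truncated and full systems are run together until $\tau_k$, then
\begin{equation}\label{eq:trunc}
\|\Gamma^{N,k}-\Gamma^N\|_\TV\leq2w_k .
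\end{equation}

Write $\Phi(\Lambda)=\phi(\Lambda(F))$. Jensen's inequality gives $\E\Phi(\Gamma^{N,k})\leq\E\Phi(\Lambda^k)$. By \eqref{eq:trunc}, it therefore suffices to prove
\begin{equation}\label{eq:mono}
\E\Phi(\Lambda^{k+1})\leq\E\Phi(\Lambda^k).
\end{equation}

Run the $k$-truncated and $(k+1)$-truncated systems together until the death at $\tau_{k+1}$. If $\tau_{k+1}>T$ the two measures agree. Otherwise we condition on the history up to that death, excluding the choice of target, and relabel so that particle $N$ is the one which dies. Its path $Y^N$ is then known, and so is the first sum in \eqref{eq:Lambda}, which we call $\Lambda^\dagger$. By the strong Markov property, the completed paths $Y^1,\dots,Y^{N-1}$ of the survivors are conditionally independent. We may realise the two measures as
\begin{align*}
\Lambda^k&=\Lambda^\dagger+w_k\sum_{j\leq N}D_j\delta_{Y^j},\\
\Lambda^{k+1}&=\Lambda^\dagger+\frac{w_k}N\delta_{Y^N}+w_{k+1}\Big(\sum_{j<N}D_j\delta_{Y^j}+D_N\delta_{Y'}\Big).
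\end{align*}
Here the target $I$ is independent and uniform on $\{1,\dots,N-1\}$, and, given $I$, the path $Y'$ is an independent copy of $Y^I$. Expectations in the three steps below are conditional on this history.

\medskip\noindent\underline{Step 1}

We merge the reborn particle with its target. The measure $D_I\delta_{Y^I}+D_N\delta_{Y'}$ is a convex combination of $(D_I+D_N)\delta_{Y^I}$ and $(D_I+D_N)\delta_{Y'}$. Given $D$, $I$ and the other paths, these two measures have the same law. Convexity therefore gives $\E\Phi(\Lambda^{k+1})\leq\E\Phi(\Lambda(1/N))$, where
\[
\Lambda(v)=\Lambda^\dagger+w_k\Big(v\,\delta_{Y^N}+(1-v)\sum_{j<N}D'_j\delta_{Y^j}\Big),\qquad D'_j=D_j+D_N\Ind_{\{j=I\}} .
\]

\medskip\noindent\underline{Step 2}

We identify the law of $D'$. Given $I=j$, it is Dirichlet with parameter $2$ in place $j$ and $1$ elsewhere. This law has density $(N-1)x_j$ with respect to the uniform law on the simplex with $N-1$ vertices. The average of these densities over $j$ is $\sum_jx_j=1$. Hence $D'$ is uniform. Being a function of $(D,I)$, it is independent of $Y^1,\dots,Y^{N-1}$.

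\medskip\noindent\underline{Step 3}

We randomise the weight of the dead particle. Let $V$ be an independent $\mathrm{Beta}(1,N-1)$ variable. Then $((1-V)D',V)$ is uniform on the simplex with $N$ vertices, so $\Lambda(V)$ has the law of $\Lambda^k$. Since $\Lambda(v)$ is affine in $v$ and $\E V=1/N$,
\[
\E\Phi(\Lambda(1/N))\leq\E\Phi(\Lambda(V))=\E\Phi(\Lambda^k).
\]
This proves \eqref{eq:mono}.\qed

\begin{rmk}
The proof uses only the strong Markov property and the absence of simultaneous deaths. It is not specific to diffusions or to killing at a boundary.
\end{rmk}

\subsection{Proof of Proposition \ref{pr:exp}}

Fix $0<\lambda\leq1/8$ and put $\theta=\lambda N$. We regard each measure in the previous proof as a list of atoms $\omega^j$ with weights $a_j$, each of which is either discarded or current. For such a list define
\[
\Psi=\sum_jc_ja_jh_j,\qquad h_j=\exp\Big(\theta a_j+\theta\Big\|\sum_{l\neq j}a_l\delta_{\omega^l}-\bP\Big\|_{\omega^j}\Big),
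\]
where $c_j=e^{-2\lambda}$ for discarded atoms and $c_j=1$ for current ones. Each $h_j$ is convex in the vector of weights, and $\ln h_j$ is $\theta$-Lipschitz for the $\ell^1$ norm of that vector.

\medskip\noindent\underline{Step 1}

We show that
\begin{equation}\label{eq:Psi}
\E\Psi(\Lambda^{k+1})\leq e^{2\lambda w_k/N}\,\E\Psi(\Lambda^k).
\end{equation}
Condition as in the previous proof, and merge the atoms $Y^I$ and $Y'$, whose weights we call $a$ and $a'$. The terms of $\Psi$ belonging to the other atoms do not decrease in expectation, by the same convexity argument as before. Let $\Lambda^\circ$ be the weighted sum of those other atoms. The term of $Y^I$ is at most
\[
a\exp\big(\theta(a+a')+\theta\|\Lambda^\circ-\bP\|_{Y^I}\big),
\]
and the term of $Y'$ obeys the corresponding bound with prefactor $a'$. The sum of these two bounds has the same expectation as the term of the merged atom. Hence $\E\Psi(\Lambda^{k+1})\leq\E\Psi(\Lambda(1/N))$, where $Y^N$ counts as discarded.

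Next we compare $\Lambda(1/N)$ with $\Lambda(V)$, in which $Y^N$ counts as current. Fix everything except $V$. The factor $h(v)$ of any atom of $\Lambda(v)$ is convex, and $\ln h$ is $2\theta w_k$-Lipschitz. Weighting the law of $V$ by $1-V$ changes its mean to $1/(N+1)$, and weighting it by $V$ changes its mean to $2/(N+1)$. Jensen's inequality thus gives
\begin{align*}
\E h(V)&\geq h(\tfrac1N),\\
\E[(1-V)h(V)]&\geq(1-\tfrac1N)\,h(\tfrac1{N+1})\geq e^{-2\lambda w_k/N}(1-\tfrac1N)\,h(\tfrac1N),\\
\E[Vh(V)]&\geq\tfrac1N\,h(\tfrac2{N+1})\geq e^{-2\lambda}\tfrac1N\,h(\tfrac1N).
\end{align*}
We use the first line for the atoms of $\Lambda^\dagger$, the second for $Y^1,\dots,Y^{N-1}$, and the third for $Y^N$. The loss $e^{-2\lambda}$ in the third line is exactly compensated by the change in $c_j$. This proves \eqref{eq:Psi}.

\medskip\noindent\underline{Step 2}

Since $\sum_{k\geq0}w_k=N$, we obtain $\E\Psi(\Lambda^k)\leq e^{2\lambda}\E\Psi(\Lambda^0)$ for every $k$. For each atom of $\Lambda^k$ we have $h_j\geq\exp(\theta\|\Lambda^k-\bP\|_{\omega^j})$. We now average over $D$ and use Jensen's inequality. For a discarded atom this replaces $\Lambda^k$ by $\Gamma^{N,k}$. For the $i$th current atom the law of $D$ is weighted by $D_i$. This moves its mean by at most $2/N$ in $\ell^1$, and so costs a factor of at most $e^{2\lambda}$. Therefore
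\[
\E\int e^{\theta\|\Gamma^{N,k}-\bP\|_\omega}\,\Gamma^{N,k}(d\omega)\leq e^{2\lambda}\E\Psi(\Lambda^k)\leq e^{4\lambda}\E\Psi(\Lambda^0).
\]
By \eqref{eq:trunc}, the same bound holds with $\Gamma^N$ in place of $\Gamma^{N,k}$.

\medskip\noindent\underline{Step 3}

It remains to estimate $\E\Psi(\Lambda^0)$, where $\Lambda^0=\sum_iD_i\delta_{Y^i}$ and the $Y^i$ are independent. In the $i$th term, condition on $Y^i=\omega$ and restore the missing atom using an independent copy of $Y^i$. This costs a factor $e^{\theta D_i}$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{eq:CS}
\E\Psi(\Lambda^0)\leq\big(N^2\,\E[D_1^2e^{4\theta D_1}]\big)^{1/2}\,\sup_\omega\big(\E e^{2\theta\|\Lambda^0-\bP\|_\omega}\big)^{1/2}.
\end{equation}

Write $D_i=\xi_i/\sum_j\xi_j$, with the $\xi_i$ as in Lemma \ref{le:mult}. The sum $\sum_j\xi_j$ is independent of $D$, so $ND_i=\E[\xi_i\mid D]$. By Jensen's inequality, the first factor in \eqref{eq:CS} is at most $(\E[\xi_1^2e^{4\lambda\xi_1}])^{1/2}\leq4$. Likewise
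\[
\E e^{2\theta\|\Lambda^0-\bP\|_\omega}\leq\E e^{2\lambda A},\qquad A=\Big\|\sum_i\xi_i(\delta_{Y^i}-\bP)\Big\|_\omega .
\]
Reveal the pairs $(\xi_i,Y^i)$ one at a time. By the triangle inequality, the resulting martingale differences $d_i$ of $A$ satisfy $|d_i|\leq2\xi_i+2$. The conditional expectation of $e^{2\lambda d_i}$ is therefore at most
\[
1+2\lambda^2\,\E\big[(2\xi_1+2)^2e^{(\xi_1+1)/2}\big]\leq e^{C\lambda^2}.
\]
Moreover $\E A\leq13N\se$ by Lemma \ref{le:mult}. We conclude that, for an absolute constant $C_1\geq8$,
\[
\E\int e^{\lambda N\|\Gamma^N-\bP\|_\omega}\,\Gamma^N(d\omega)\leq C_1\exp\big(13\lambda N\se+C_1\lambda^2N\big).
\]

Under the probability measure $\E\int(\cdot)\,\Gamma^N(d\omega)$, the variable $\|\Gamma^N-\bP\|_\omega$ thus exceeds $13\se+r$ with probability at most $C_1e^{-Nr^2/(4C_1)}$. For $r\leq2$ this follows by taking $\lambda=r/(2C_1)$, and for $r>2$ the event is empty. Integrating this tail bound proves the proposition.\qed

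\section{Hydrodynamic Limit Theorem}\label{se:hydro}

We first prove Theorem \ref{th:general} and deduce the rates from it. We then prove Theorem \ref{th:hydro}. For Theorem \ref{th:rate} we need a time-uniform form of the classical bounds for independent samples \cite{AKT,FG}, which is proved in the appendix.

\begin{lem}\label{le:iid}
Let $\bP$ be the law of a killed diffusion with drift bounded by $B$, whose initial law has a finite moment of order $q>d$. Then
\[
\E\sup_{t\leq T}\|\hat\bP^n_t-\bP_t\|_\Was\leq C\epsilon_n\qquad(n\geq1),
\]
where $C$ depends only on $d,q,B,T$ and an upper bound for that moment.
\end{lem}

\subsection{Proof of Theorem \ref{th:general}}

\noindent\underline{Step 1}

We freeze the drift. Put $g_s(x)=b(m^N_s,x)-b(m_s,x)$ for $s<\tau_\infty$, and $g_s=0$ afterwards, so that $|g|\leq2L$. Define
\[
M_t=\sum_{i=1}^N\int_0^tg_s(X^i_s)\cdot dW^i_s,\qquad\langle M\rangle_t=N\int_0^ta_s\,ds,
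\]
where $a_s=m^N_s(|g_s|^2)$ before $\tau_\infty$ and $a_s=0$ afterwards. Let
\[
d\Qm=\exp\big(-M_T-\tfrac12\langle M\rangle_T\big)\,d\Pm .
\]
Under $\Qm$, the particles form the system with the Markovian drift $b(m_t,x)$, started independently from $\nu$. The corresponding killed diffusion has law $\bP$. So Proposition \ref{pr:exp} applies under $\Qm$, with any horizon $s\leq T$.

\medskip\noindent\underline{Step 2}

We bound the exponential moments of $a_s$ under $\Qm$. Fix $s>0$ and let $\Gamma$ be the weighted genealogy with horizon $s$, so that $\Gamma_s=\gamma^N_s$. Let $\|\cdot\|_\omega$ be the seminorm of the class consisting of $\Ind_{\{\zeta>s\}}$ together with, if $\omega_s\in U$, the functions in $\cH_{s,\omega_s}$. These classes have sampling error at most $\se_N(b)$.

If $w_{k_s}\geq p_s/2$, then $m^N_s\leq2\Gamma_s/p_s$. Moreover Condition \ref{co:Lip} and \eqref{eq:norm} give $|g_s(\omega_s)|\leq2L\|\Gamma-\bP\|_\omega/p_s$. If instead $w_{k_s}<p_s/2$, then $\|\Gamma-\bP\|_\omega\geq p_s/2$ for all $\omega$, while $a_s\leq4L^2$. In both cases
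\[
a_s\leq\frac{16L^2}{p_T^3}\int\|\Gamma-\bP\|_\omega^2\,\Gamma(d\omega).
\]
We may assume $L>0$. With $\alpha=c_0p_T^3/(16L^2)$, Jensen's inequality and Proposition \ref{pr:exp} yield
\begin{equation}\label{eq:as}
\ln\E^\Qm e^{\alpha Na_s}\leq2C_0N\se_N(b)^2 .
\end{equation}

\medskip\noindent\underline{Step 3}

We transfer deviation bounds from $\Qm$ to $\Pm$. Let $H$ denote relative entropy. Recall that $\E^{P'}f\leq H(P'\,|\,P)+\ln\E^Pe^f$ for probability measures $P,P'$.

Take $E\in\cF_T$ with $\Pm(E)=e^{-\ell}>0$, and let $\tilde\Pm=\Pm(\cdot\mid E)$. The entropy of $\tilde\Pm$ relative to $\Pm$ is at most $\ell$ on each $\cF_t$. Let $H_t$ be its entropy relative to $\Qm$ on $\cF_t$. Then
\[
H_t\leq\ell+\tilde\E\big[M_t-\tfrac12\langle M\rangle_t\big]+\tilde\E\langle M\rangle_t\leq2\ell+N\int_0^t\tilde\E a_s\,ds ,
\]
because $\exp(M_t-\frac12\langle M\rangle_t)$ has $\Pm$-expectation one. In particular $H_t$ is bounded on $[0,T]$. By \eqref{eq:as},
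\[
\alpha N\,\tilde\E a_s\leq H_s+2C_0N\se_N(b)^2 .
\]
Gr\"onwall's inequality gives $H_T\leq C(\ell+N\se_N(b)^2)$, with $C$ depending only on $T/\alpha$. On the other hand $H_T\geq-\ln\Qm(E)$, since $\tilde\Pm(E)=1$. Hence
\begin{equation}\label{eq:transfer}
\Pm(E)\leq e^{N\se_N(b)^2}\,\Qm(E)^{1/C}\qquad\text{for all }E\in\cF_T .
\end{equation}

Take $E=\{\|\Gamma^N-\bP\|_\cH>u\}$. Proposition \ref{pr:exp}, applied with a class not depending on $\omega$, gives
\[
\Qm(E)\leq\exp\big(C_0(1+N\se_N(\cH)^2)-c_0Nu^2\big).
\]
The theorem follows from \eqref{eq:transfer} with $u=C'(\se_N(\cH)+\se_N(b))+r$ and $C'$ large.\qed

\subsection{Proofs of Theorems \ref{th:rate} and \ref{th:pair} and Proposition \ref{pr:sharp}}

\begin{proof}[Proof of Theorem \ref{th:rate}]
Let $\{f_n\}$ be a class defining $\|\cdot\|_\Was$. Condition \ref{co:Lip} holds with $\kappa_n(x,y)=f_n(y)$. Let $\cH$ consist of the functions $f_n(\omega_t)$, where $t\leq T$ is rational or equal to $T$. Since $\sqrt n\,\epsilon_n$ is non-decreasing, Lemma \ref{le:iid} gives $\se_N(\cH)+\se_N(b)\leq C\epsilon_N$. So $R:=\|\Gamma^N-\bP\|_\cH$ satisfies $R\preceq\epsilon_N$, by Theorem \ref{th:general}. Consequently $\E\psi(R)\leq C$ for a convex non-decreasing function of the form
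\[
\psi(u)=\exp\big(cN(u-C\epsilon_N)_+^2\big).
\]

By \eqref{eq:condexp}, we have $\|\gamma^N_t-\bP_t\|_\Was\leq\E[R\mid\cF_t]$ at each of the above times. Apply Doob's maximal inequality to the submartingale $\psi(\E[R\mid\cF_t])$ and use right-continuity in $t$. This gives $\sup_{t\leq T}\|\gamma^N_t-\bP_t\|_\Was\preceq\epsilon_N$, and \eqref{eq:err} completes the proof. The bound on explosion holds because $\cE^N_{0,T}=1$ on $\{\tau_\infty\leq T\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pair}]
Condition \ref{co:Lip} holds with the finitely many components of $\kappa$, suitably scaled. Hence $\se_N(b)\leq CN^{-1/2}$. Let $\cH$ consist of $f(\omega_T)$ and the functions $\Ind_{\{\zeta>t\}}$, where $t\leq T$ is rational or equal to $T$. The Dvoretzky-Kiefer-Wolfowitz inequality gives $\se_N(\cH)\leq CN^{-1/2}$. Now apply Theorem \ref{th:general}, followed by \eqref{eq:marg}, \eqref{eq:J} and \eqref{eq:norm}. As in \eqref{eq:err}, the resulting comparison is trivial when $\|\Gamma^N-\bP\|_\cH>p_T/2$.
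\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sharp}]
A union of $N$ balls of radius $aN^{-1/d}$ has volume at most $Ca^d$. Since $m_T$ has a density, we may fix $a\in(0,1)$ so that every such union has $m_T$-measure at most $\frac12$. Any probability measure supported on $N$ points is then at distance at least $\frac a2N^{-1/d}$ from $m_T$. This settles the case $d\geq3$.

For $d\leq2$, let $\nu$ be uniform on a closed cube in $U$ of diameter less than one. Then already $\E\Was(m^N_0,\nu)\geq c\,\epsilon_N$. For $d=1$ this follows from the central limit theorem for the sample mean. For $d=2$ it is the lower bound of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}.
\end{proof}

\subsection{Proof of Theorem \ref{th:hydro}}

\noindent\underline{Step 1}

We begin with tightness. The measures $\nu_N=\E m^N_0$ converge to $\nu$, so $\bR_{\nu_N}\to\bR_\nu$ by Part 3 of Lemma \ref{le:diffusion}. By Lemma \ref{le:spine} and Part 1 of Lemma \ref{le:diffusion},
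\begin{equation}\label{eq:dom}
\E\Gamma^N(A)\leq C\,\bR_{\nu_N}(A)^{1/2}\qquad\text{for Borel }A\subseteq\cC .
\end{equation}
So the mean measures $\E\Gamma^N$ are tight, and hence so are the laws of the $\Gamma^N$. It suffices to work along a subsequence on which $\Gamma^N\to\Gamma$ in distribution. Note that $\Gamma_0=\nu$ almost surely.

For $f\in C_b(U)$, the map $(t,\omega)\mapsto f(\omega_t)$ is continuous at every point where $\zeta(\omega)\neq t$. Together with \eqref{eq:condexp}, this gives
\begin{equation}\label{eq:joint}
(\Gamma^N,\Gamma^N_t,\gamma^N_t)\to(\Gamma,\Gamma_t,\Gamma_t)\quad\text{in distribution}
\end{equation}
whenever $\Gamma(\zeta=t)=0$ almost surely. Only countably many $t$ are excluded. Hence $\int_0^T\|\gamma^N_t-\Gamma^N_t\|_\Was\,dt\to0$ in probability. It follows that $(\Gamma^N,\gamma^N)\to(\Gamma,(\Gamma_t)_t)$ in distribution, where flows of sub-probability measures carry the metric $\int_0^T\|\gamma_t-\gamma'_t\|_\Was\,dt$.

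\medskip\noindent\underline{Step 2}

We show that $\Gamma\in\Xi$ almost surely. Fix $\varphi\in C_c^\infty(U)$ with support $K$, times $s<t$, and a bounded continuous function $g$ of the path up to time $s$. For $\Lambda\in\cP(\cC)$ and a flow $\gamma$, put
\[
\Theta_b(\Lambda,\gamma)=\int g(\omega)\Big[\varphi(\omega_t)-\varphi(\omega_s)-\int_s^t\big(\tfrac12\Delta\varphi+b(\bar\gamma_u,\cdot)\cdot\nabla\varphi\big)(\omega_u)\,du\Big]\Lambda(d\omega),
\]
with the convention that $\bar\gamma_u=\nu$ if $\gamma_u=0$. When $\gamma=\gamma^N$, It\^o's formula shows that the integrand, accumulated along the ancestral paths, is a label of the kind considered in Lemma \ref{le:mart}. Therefore
\begin{equation}\label{eq:Theta}
\E\,\Theta_b(\Gamma^N,\gamma^N)^2\leq C/N .
\end{equation}

To pass to the limit we use the Scorza-Dragoni form of Lusin's theorem. Consider the supremum and the infimum of each component of $b(\cdot,x)$ over each set in a countable base of $\cP(U)$. By continuity in the measure, these are countably many Borel functions of $x$. Given $\varepsilon>0$, there is an open set $O\subseteq U$ of volume less than $\varepsilon$ such that all of them are continuous on $K\setminus O$. Then $b$ is jointly continuous on $\cP(U)\times(K\setminus O)$. Let $b'$ be a continuous extension to $\cP(U)\times K$, bounded independently of $\varepsilon$.

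The map $\Theta_{b'}$ is continuous at every point of the form $(\Lambda,(\Lambda_u)_u)$. To see this, let $(\Lambda^n,\gamma^n)$ converge to such a point. After passing to a subsequence, both $\gamma^n_u$ and $\Lambda^n_u$ converge to $\Lambda_u$ for almost every $u$. If $\Lambda_u\neq0$, then $b'(\bar\gamma^n_u,\cdot)\to b'(\bar\Lambda_u,\cdot)$ uniformly on $K$. If $\Lambda_u=0$, the contribution of time $u$ is $O(\Lambda^n_u(U))$ and tends to zero. Continuity follows by dominated convergence.

Moreover $|\Theta_b-\Theta_{b'}|(\Lambda,\gamma)\leq C\int_0^T\Lambda_u(O)\,du$. For $u>0$, the portmanteau theorem, \eqref{eq:dom} and Part 3 of Lemma \ref{le:diffusion} give
\[
\E\Gamma_u(O)\leq\limsup_N\E\Gamma^N_u(O)\leq C\,(\bR_\nu)_u(O)^{1/2}.
\]
The right side tends to zero with $\varepsilon$, because $(\bR_\nu)_u$ has a density. Letting $N\to\infty$ in \eqref{eq:Theta} and then $\varepsilon\to0$, we find that $\Theta_b(\Gamma,(\Gamma_u)_u)=0$ almost surely.

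Countably many choices of $(\varphi,s,t,g)$ determine the martingale problem. So $\Gamma$ is almost surely the law of the killed diffusion with drift $b(\bar\Gamma_u,\cdot)$ and initial law $\nu$. By Part 2 of Lemma \ref{le:diffusion}, $\Gamma_u\neq0$ for all $u\leq T$. Thus $\Gamma\in\Xi$.

\medskip\noindent\underline{Step 3}

We make the convergence uniform in time. Suppose that $\Lambda^n\to\bP\in\Xi$ and $t_n\to t$. Since $\bP(\zeta=t)=0$, we have $\Lambda^n_{t_n}\to\bP_t$. Hence $t\mapsto\bP_t$ is continuous and $\sup_t\|\Lambda^n_t-\bP_t\|_\Was\to0$. By Step 2, it follows that
\begin{equation}\label{eq:unif}
\inf_{\bP\in\Xi}\ \sup_{t\leq T}\|\Gamma^N_t-\bP_t\|_\Was\to0\quad\text{in probability.}
\end{equation}
It also follows that the flows $(\Gamma^N_t)_t$ are asymptotically equicontinuous in probability, and that \eqref{eq:joint} holds for every $t$.

For $h>0$ put $\underline t=h\lfloor t/h\rfloor$ and $R=\sup_{t\leq T}\|\Gamma^N_t-\gamma^N_{\underline t}\|_\Was$. The last two facts give $\lim_{h\to0}\limsup_N\E R=0$. Since $\gamma^N_{\underline t}$ is $\cF_t$-measurable, \eqref{eq:condexp} implies
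\[
\|\gamma^N_t-\Gamma^N_t\|_\Was\leq\|\gamma^N_t-\gamma^N_{\underline t}\|_\Was+R\leq\E[R\mid\cF_t]+R .
\]
By Doob's inequality and right-continuity, $\sup_t\|\gamma^N_t-\Gamma^N_t\|_\Was\to0$ in probability. So \eqref{eq:unif} holds with $\gamma^N_t$ in place of $\Gamma^N_t$. Finally, $p_T$ is bounded below on $\Xi$ by Lemma \ref{le:diffusion}, and \eqref{eq:err} gives the theorem.\qed

\section{Long Time Horizons - Theorem \ref{th:long} and Proposition \ref{pr:weak}}\label{se:long}

In this section $U$ is bounded, $|b|\leq B$, and \eqref{eq:WLip} holds. We write $\bP^\mu$ for the solution of \eqref{eq:MKV} started from $\mu$, and $p_t(\mu)$ for its survival probability. Let $Q^\mu_t$ be the sub-Markov kernel from time $0$ to time $t$ of the killed diffusion with drift $b(G_s\mu,\cdot)$. Thus $\bP^\mu_t=\mu Q^\mu_t$.

By Lemma \ref{le:diffusion}, $p_T(\mu)$ is bounded below on $\{\mu:\mu(K)\geq\frac12\}$ for each compact $K\subset U$, by a constant depending only on $U,K,B,T$. Girsanov's theorem, the Cauchy-Schwarz inequality and the boundedness of the Gaussian density give
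\begin{equation}\label{eq:L2}
|Q^\mu_1f(x)|\leq e^{B^2/2}\|f\|_{L^2(U)} .
\end{equation}

\begin{lem}\label{le:stab}
For $t\leq T$ we have
\[
\|\bP^{\mu'}_t-\mu'Q^\mu_t\|_\TV\leq CL\sup_{s\leq T}\|(\mu'-\mu)Q^\mu_s\|_\Was ,
\]
where $C$ depends only on upper bounds for $L$, $T$ and $1/p_T(\mu)$. In particular,
\begin{equation}\label{eq:TVLip}
\|\bP^{\mu'}_t-\bP^\mu_t\|_\TV+\|G_t\mu'-G_t\mu\|_\TV\leq C\|\mu'-\mu\|_\TV .
\end{equation}
\end{lem}

\begin{proof}
In the first inequality, call the left side $y_t$ and the supremum $z$. Part 4 of Lemma \ref{le:diffusion} and \eqref{eq:norm} give
\[
y_t^2\leq L^2\int_0^t\Was(G_s\mu',G_s\mu)^2\,ds\leq\frac{4L^2}{p_T(\mu)^2}\int_0^t(y_s+z)^2\,ds .
\]
Gr\"onwall's inequality proves the first claim. The second follows from the triangle inequality and \eqref{eq:norm}.
\end{proof}

\subsection{Proof of Theorem \ref{th:long}}

Take $S$, $\delta$ and $\cB$ as in Definition \ref{def:stable}, with $\delta\leq\frac12$. All measures in $\cB$ give mass at least $\frac12$ to a common compact set, so $p_*:=\inf_{\mu\in\cB}p_{S+1}(\mu)>0$. Call $\mu$ \emph{good} if $G_1\mu\in\cB$ and $p_1(\mu)\geq p_*/2$. A good measure satisfies $p_{S+2}(\mu)\geq p_*^2/2$.

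Choose $t_0>0$ such that $\|m_t-\pi\|_\TV\leq\delta/2$ for all $t\geq t_0$. Put
\[
t_n=t_0+nS,\qquad\hat\mu_n=m^N_{t_n},\qquad\mu_0=m_{t_0},\qquad\mu_n=G_S\hat\mu_{n-1}\quad(n\geq1).
\]
Let $A_n$ be the event that $\tau_\infty>t_n$ and $\hat\mu_0,\dots,\hat\mu_n$ are good, and let $A_{-1}$ be the whole space. On $A_{n-1}$ we have
\begin{equation}\label{eq:mun}
p_1(\mu_n)\geq p_*,\qquad\|G_1\mu_n-\pi\|_\TV\leq\delta/2 .
\end{equation}
For $n=0$ this holds by the choice of $t_0$. For $n\geq1$ it holds because $\mu_n=G_{S-1}(G_1\hat\mu_{n-1})$ and $G_1\hat\mu_{n-1}\in\cB$. On $A_{n-1}$ define
\[
\eta_n=\|\bP^{\hat\mu_n}_1-\bP^{\mu_n}_1\|_\TV ,
\]
with $\eta_n=2$ if $\tau_\infty\leq t_n$. The extra unit of time smooths the empirical measure, so that total variation can be used.

\medskip\noindent\underline{Step 1}

We show that $\eta_n\Ind_{A_{n-1}}\preceq\epsilon_N$, uniformly in $n$. For $n\geq1$, condition on $\cF_{t_{n-1}}$ and consider the system restarted at that time. It is started independently from $\mu=\hat\mu_{n-1}$, and we take the horizon $u=S$. For $n=0$, take the original system, with $\mu=\nu$ and $u=t_0$. In both cases $p_u(\mu)$ is bounded below.

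Write $Q_s=Q^{\mu_n}_s$. The seminorm
\[
\|\gamma\|_*=\|\gamma Q_1\|_\TV\vee\sup_{s\leq1}\|\gamma Q_s\|_\Was
\]
is that of a class on $U$ containing $1$. Let $\Gamma^N$ be the weighted genealogy of the system under consideration. Lemma \ref{le:stab}, \eqref{eq:mun}, \eqref{eq:norm} and \eqref{eq:marg} give
\[
\eta_n\leq C\|\hat\mu_n-\mu_n\|_*\leq C\|\Gamma^N_u-\bP^\mu_u\|_* .
\]
The outer inequality also holds in the case of explosion, since the last norm is then at least $p_u(\mu)$.

Let $\hat\bP^j$ be the empirical measure of $j$ independent paths with law $\bP^\mu$ on $[0,u+1]$. By Theorem \ref{th:general} and Lemma \ref{le:iid}, it suffices to check that $\E\|\hat\bP^j_u-\bP^\mu_u\|_*\leq C\epsilon_j$. By \eqref{eq:L2}, the density of $(\hat\bP^j_u-\bP^\mu_u)Q_1$ is an average of $j$ independent centred variables which are bounded in $L^2(U)$. As $U$ is bounded, its expected $L^1$ norm is at most $Cj^{-1/2}$. Moreover $(\hat\bP^j_u-\bP^\mu_u)Q_s$ is the conditional expectation of $\hat\bP^j_{u+s}-\bP^\mu_{u+s}$ given the paths up to time $u$. So Jensen's inequality and Lemma \ref{le:iid} bound the expected supremum over $s$ by $C\epsilon_j$.

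\medskip\noindent\underline{Step 2}

We sum the errors. On $A_{n-1}\cap\{\tau_\infty>t_n\}$, \eqref{eq:mun} and \eqref{eq:norm} give $\|G_1\hat\mu_n-G_1\mu_n\|_\TV\leq2\eta_n/p_*$. Hence $A_{n-1}\cap\{\eta_n\leq\delta p_*/4\}\subseteq A_n$, and Step 1 yields
\begin{equation}\label{eq:An}
\Pm(A_n^c)\leq C(n+1)e^{-cN}.
\end{equation}
On $A_n$, put $d_n=\|G_1\hat\mu_n-m_{t_n+1}\|_\TV$ and $d_{-1}=0$. Stability gives $d_n\leq\frac12d_{n-1}+2\eta_n/p_*$, so that
\[
d_n\leq\frac2{p_*}\sum_{j=0}^n2^{-j}\eta_{n-j}.
\]
Let $r\geq N^{-1/2}$. By Step 1 and a union bound, the probability that $A_n$ occurs and $\eta_{n-j}>C\epsilon_N+(j+1)r$ for some $j$ is at most $Ce^{-cNr^2}$. Therefore $d_n\Ind_{A_n}\preceq\epsilon_N$, uniformly in $n$.

\medskip\noindent\underline{Step 3}

We prove Part 1. For $t\leq t_0+1$ it follows from Theorem \ref{th:rate}. Otherwise choose $n$ such that $[t,t+1]\subseteq[t_n+1,t_n+S+2]$. On $A_n$, apply Theorem \ref{th:rate} to the system restarted at $t_n$. Its error with respect to the solution of \eqref{eq:MKV} started from $\hat\mu_n$ is $\preceq\epsilon_N$, uniformly in $n$. On $[t_n+1,t_n+S+2]$, the conditional laws and the increments of $J$ for that solution differ from those of $(m,J)$ by at most $Cd_n$. This follows from \eqref{eq:TVLip}, because both flows lie in $\cB$ at time $t_n+1$. Step 2 and \eqref{eq:An} now give Part 1.

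The constants obtained depend on $\nu$ only through $t_0$ and a lower bound for $p_{t_0+2}(\nu)$.

\medskip\noindent\underline{Step 4}

We prove Part 2. Under the interior ball condition with radius $r_0$, Tough and Nolen \cite[Theorem 2.6 and Proposition 4.1]{TN} show that $\tau_\infty=\infty$ and that
\[
\operatorname{dist}(X^i_t,\partial U)\geq r_0-\chi^i_t .
\]
Here the $\chi^i$ are i.i.d.\ non-degenerate reflected diffusions in $[0,r_0]$, whose law depends only on $d$, $B$ and $r_0$. Choose $a>0$ with $\Pm(r_0-\chi^1_1\geq a)\geq\frac34$, and let $K=\{x\in U:\operatorname{dist}(x,\partial U)\geq a\}$. Hoeffding's inequality and the Markov property give
\[
\Pm\big(m^N_s(K)<\tfrac12\big)\leq e^{-N/8}\qquad\text{for all }s\geq1 .
\]

Since $\cE^N\leq1$, only $r\leq1$ matters, and error terms of order $Ne^{-cN}$ can be absorbed into $Ce^{-cNr^2}$ by changing the constants. So Part 1 suffices for $t\leq N+1$.

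For $t>N+1$, restart the system at time $t-N$. By global stability, the constants of Part 1 are uniform over $\{\mu:\mu(K)\geq\frac12\}$. Hence the error on $[t,t+1]$ with respect to the solution started from $m^N_{t-N}$ is $\preceq\epsilon_N$. When $m^N_{t-N}(K)\geq\frac12$, both $G_Nm^N_{t-N}$ and $m_t$ lie within $Ce^{-cN}$ of $\pi$ in total variation, by global stability and the contraction on $\cB$. An application of \eqref{eq:TVLip} finishes the proof.\qed

\subsection{Proof of Proposition \ref{pr:weak}}

We take $L_*\leq1$, so that $|b|\leq B:=\sup|b_*|+1$.

\medskip\noindent\underline{Step 1}

We find a compact $K\subset U$, depending only on $U$ and $B$, such that every orbit visits $\{\mu:\mu(K)\geq\frac12\}$. Fix a closed ball $O\subset U$. Since $U$ is connected, the killed Brownian kernel is positive. So by Lemma \ref{le:diffusion}, for each compact $K'\subset U$ there is $\alpha(K')>0$ such that $Q^\mu_1(x,O)\geq\alpha(K')$ for all $x\in K'$ and all $\mu$. With $\alpha=\alpha(O)$, this gives
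\[
p_n(\mu)\geq\mu(K')\,\alpha(K')\,\alpha^{n-1}.
\]

By \eqref{eq:L2}, we may choose $K$ so that $Q^\mu_1(x,U\setminus K)\leq\alpha/4$ for all $x$ and $\mu$. If $G_j\mu(K)<\frac12$, then
\[
p_j(\mu)\leq2\bP^\mu_j(U\setminus K)\leq\tfrac\alpha2\,p_{j-1}(\mu).
\]
If this happens for all $1\leq j\leq n$, then $p_n(\mu)\leq(\alpha/2)^n$. Comparing the two bounds, we see that any $\mu$ with $\mu(K')\geq\frac12$ satisfies $G_j\mu(K)\geq\frac12$ for some $j$ bounded in terms of $K'$.

\medskip\noindent\underline{Step 2}

Let $Q^*_t$ be the killed semigroup with drift $b_*$. By \eqref{eq:L2}, $Q^*_1$ maps $L^2(U)$ to bounded functions and is Hilbert-Schmidt. Its kernel is positive almost everywhere, by Part 1 of Lemma \ref{le:diffusion}. Jentzsch's theorem \cite[Chapter V, Theorems 5.2 and 6.6]{Sch} therefore applies. The spectral radius $\varrho>0$ is an algebraically simple eigenvalue, with positive left and right eigenfunctions, and the rest of the spectrum lies in a smaller disc. Applying $Q_1^*$ once more, we obtain a probability measure $\pi_*$ and a bounded positive function $h=\varrho^{-1}Q^*_1h$ such that
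\begin{equation}\label{eq:Jentzsch}
\sup_{x\in U}\|\varrho^{-n}Q^*_n(x,\cdot)-h(x)\pi_*\|_\TV\to0 .
\end{equation}
The function $h$ is continuous, by Part 3 of Lemma \ref{le:diffusion} with $b_0=b_*$. Fix $a>0$ such that $\pi_*(h)\geq3a$ and the set $\mathcal A=\{\mu:\mu(h)\geq a\}$ contains $\{\mu:\mu(K)\geq\frac12\}$.

\medskip\noindent\underline{Step 3}

For an integer $S\geq1$, write $\varrho^{-S}\bP^\mu_S=\mu(h)\pi_*+R(\mu)$. Part 4 of Lemma \ref{le:diffusion} gives $\sup_x\|(Q^\mu_S-Q^*_S)(x,\cdot)\|_\TV\leq L_*\sqrt S$. Moreover
\[
\bP^{\mu'}_S-\bP^\mu_S-(\mu'-\mu)Q^*_S=(\bP^{\mu'}_S-\mu'Q^\mu_S)+(\mu'-\mu)(Q^\mu_S-Q^*_S).
\]
On $\mathcal A$ we have $\mu Q^*_S(U)\geq\varrho^Sa/\|h\|_\infty$, so $p_S(\mu)$ is at least half of this when $L_*$ is small. By Lemma \ref{le:stab}, the last display then has norm at most $C_SL_*\|\mu'-\mu\|_\TV$ for $\mu,\mu'\in\mathcal A$.

Let $\eta>0$. Using \eqref{eq:Jentzsch}, we may choose first $S$ large and then $L_*$ small, so that $R$ is bounded by $\eta$ and $\eta$-Lipschitz on $\mathcal A$. Now
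\[
G_S\mu-\pi_*=\frac{R(\mu)-R(\mu)(U)\,\pi_*}{\mu(h)+R(\mu)(U)} .
\]
If $\eta$ is small in terms of $a$ and $\|h\|_\infty$, then $G_S$ is $\frac12$-Lipschitz on $\mathcal A$ and maps $\mathcal A$ into $\{\mu:\mu(h)\geq2a\}$. So $G_S$ has a unique fixed point $\pi$ in $\mathcal A$, and $\mathcal A$ contains a total variation ball around $\pi$.

For small $t$, weak continuity gives $G_t\pi\in\mathcal A$. This measure is fixed by $G_S$, so it equals $\pi$. Hence $\pi$ is a stable QSD. By the contraction and \eqref{eq:TVLip}, $G_t\mu\to\pi$ uniformly on $\mathcal A$. Step 1 now gives global stability, which also rules out any other QSD.\qed

\section{Appendix}

We use the symmetrisation, L\'evy and Kahane-Khintchine inequalities as found in \cite{LT}. The $\sigma_i$ denote independent uniform signs.

\subsection{Proof of Lemma \ref{le:diffusion}}

The Girsanov density which removes $\beta$ has second moment at most $e^{B^2T}$. So does its reciprocal, under the new measure. Part 1 follows by the Cauchy-Schwarz inequality. Part 4 is Pinsker's inequality combined with Girsanov's formula for the relative entropy.

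By Part 1, it suffices to prove Part 2 for $\bR_x$. Until the exit from any relatively compact open subset of $U$, this law is equivalent to Wiener measure. Hence the survival probability is positive and $(\bR_x)_t$ has a density. Let $\mu\in\cP(U)$ be equivalent to Lebesgue measure on $U$. A distribution has only countably many atoms, so there is $s\in(0,t)$ with $\bR_\mu(\zeta=s)=0$. Then
\[
\bR_x(\zeta=t)=\int\bR_y(\zeta=s)\,(\bR_x)_{t-s}(dy)=0 .
\]

For Part 3, let $y\to x$ and put $h=|x-y|$. With probability tending to one, the processes started from $x$ and $y$ stay within $h^{1/4}$ of $x$ until time $h$. As $b_0$ is bounded near $x$, Girsanov's theorem shows that their laws at time $h$ are within $o(1)$ of the Gaussian laws $\mathcal N(x,hI)$ and $\mathcal N(y,hI)$ in total variation. These Gaussian laws are $O(\sqrt h)$ apart. So the processes can be coupled to be alive at time $h$ and to agree from then on, with probability tending to one. Both claims follow.\qed

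\subsection{Proof of Lemma \ref{le:mult}}

Put $A_i=\xi_i(\delta_{Y^i}-\bP)$, and suppose first that the $Y^i$ are i.i.d. A sum of $n\leq N$ of the terms $\delta_{Y^i}-\bP$ has expected norm at most $\sqrt{nN}\,\se_N(\cH)$. Writing $\xi_i=\int_0^\infty\Ind_{\{\xi_i>s\}}\,ds$, we get
\[
\E\Big\|\sum_iA_i\Big\|_\cH\leq\sqrt N\,\se_N(\cH)\int_0^\infty\sqrt{Ne^{-s}}\,ds=2N\se_N(\cH).
\]

In general $\sum_i\E A_i=0$, so $\E\|\sum_iA_i\|_\cH\leq2\E\|\sum_i\sigma_iA_i\|_\cH$. Draw i.i.d.\ uniform indices $I_1,\dots,I_N$, and let the $\tilde A_j$ be conditionally independent copies of the $A_{I_j}$. These are centred i.i.d.\ variables of the kind just treated. Hence
\[
\E\Big\|\sum_j\sigma_j\tilde A_j\Big\|_\cH\leq2\,\E\Big\|\sum_j\tilde A_j\Big\|_\cH\leq4N\se_N(\cH).
\]
Deleting the terms whose index has already appeared does not increase the left side, as we see by averaging over their signs. What remains has the law of $\sum_i\chi_i\sigma_iA_i$, where $\chi_i$ indicates that $i$ was drawn. The vector $\chi$ is independent of $(\sigma,A)$, and its entries have a common mean of at least $1-e^{-1}$. Jensen's inequality gives $(1-e^{-1})\E\|\sum_i\sigma_iA_i\|_\cH\leq4N\se_N(\cH)$. Finally, $8/(1-e^{-1})<13$.\qed

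\subsection{Proof of Lemma \ref{le:iid}}

\noindent\underline{Step 1}

We remove the killing. Let $Y^1,\dots,Y^n$ be the sample paths, with lifetimes $\zeta_i$. As the drift is bounded, we may regard them as continuous paths in $\R^d$ stopped on $\partial U$. Then
\[
\Ind_{\{\zeta_i>t\}}\delta_{Y^i_t}=\delta_{Y^i_t}-\Ind_{\{\zeta_i\leq t\}}\delta_{Y^i_T}.
\]
Put $\Sigma_t=\sum_i\sigma_i\delta_{Y^i_t}$. Given the paths, the sums $\sum_i\sigma_i\Ind_{\{\zeta_i\leq t\}}\delta_{Y^i_T}$ are partial sums of $\Sigma_T$, taken in order of lifetime. By L\'evy's inequality, their maximal norm has expectation at most $2\E\|\Sigma_T\|_\Was$. After symmetrisation, it therefore suffices to show that
\begin{equation}\label{eq:goal}
\E\sup_{t\leq T}\|\Sigma_t\|_\Was\leq Cn\epsilon_n .
\end{equation}

Let $\rho(x)=(1+|x|^2)^{q/4}$, so that $\int\rho^{-2}\,dx<\infty$ and $\sup_{t\leq T}\E\rho(Y^1_t)^2\leq C$. If $f:\R^d\to[0,1]$ is $1$-Lipschitz, then $g=f/\rho$ satisfies $|g|+|\nabla g|\leq C/\rho$. In particular $\|g\|_{H^1(\R^d)}\leq C$.

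\medskip\noindent\underline{Step 2}

Let $d\geq2$. We use smoothing and a negative Sobolev norm, as in \cite{BL}. Let $\phi_h$ be a symmetric, smooth, compactly supported mollifier at scale $h=n^{-1/d}$. Then $|f-\rho\,(g*\phi_h)|\leq Ch$, and so
\[
\|\Sigma_t\|_\Was\leq Cnh+C\Big\|\sum_i\sigma_i\,\rho(Y^i_t)\,\phi_h(\cdot-Y^i_t)\Big\|_{H^{-1}} .
\]
The last norm has second moment at most
\[
Cn\int_{\R^d}\frac{|\hat\phi_1(hz)|^2}{1+|z|^2}\,dz\leq\begin{cases}Cn\ln(2/h),&d=2,\\ Cnh^{2-d},&d\geq3.\end{cases}
\]
Thus $\E\|\Sigma_t\|_\Was\leq Cn\epsilon_n$ for each $t$.

Changing one pair $(\sigma_i,Y^i)$ changes $\|\Sigma_t\|_\Was$ by at most $2$. By McDiarmid's inequality, taking the maximum over a time grid of mesh $T/n^2$ adds at most $C\sqrt{n\ln(n+1)}\leq Cn\epsilon_n$ to the expectation. The paths have $\frac14$-H\"older seminorms of bounded expectation, so passing from the grid to $[0,T]$ adds at most $C\sqrt n$. This proves \eqref{eq:goal} for $d\geq2$.

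\medskip\noindent\underline{Step 3}

Let $d=1$. No smoothing is needed, as $\|\Sigma_t\|_\Was\leq C\|V_t\|_{H^{-1}}$ with $V_t=\sum_i\sigma_i\rho(Y^i_t)\delta_{Y^i_t}$. Since $\|\delta_x-\delta_y\|_{H^{-1}}\leq|x-y|^{1/2}$ and $\ln\rho$ is Lipschitz,
\[
\|\rho(x)\delta_x-\rho(y)\delta_y\|_{H^{-1}}\leq C(\rho(x)+\rho(y))\,|x-y|^{1/2}.
\]
Let $\E_0$ denote expectation given the starting points, and put $v=\sum_i\rho(Y^i_0)^2$. We have $\rho(Y^i_t)\leq C\rho(Y^i_0)\rho(Y^i_t-Y^i_0)$. So the $i$th term of $V_t-V_s$ has conditional $L^8$ norm at most $C\rho(Y^i_0)|t-s|^{1/4}$. The Kahane-Khintchine and Minkowski inequalities give
\[
\E_0\|V_t-V_s\|_{H^{-1}}^8\leq Cv^4|t-s|^2,\qquad\E_0\|V_0\|^2_{H^{-1}}\leq Cv .
\]
Kolmogorov's criterion yields $\E_0\sup_{t\leq T}\|V_t\|_{H^{-1}}\leq C\sqrt v$. Since $\E v\leq Cn$, we obtain \eqref{eq:goal}.\qed

\end{document}
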